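\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Families With No Four Pairwise Disjoint Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A problem of Erd\H{o}s and Kleitman from the 1960s asks for the maximum size $e(n,s)$ of a family of subsets of $[n]$ with no $s$ pairwise disjoint members. The answer is known for $s\le 3$, and for $s=4$ unless $n\equiv 1\pmod 4$. We settle this remaining case for all large $n$, by proving that
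$$e(4m+1,4)=\sum_{j>m}\binom{4m+1}{j}+\binom{4m+1}{m}-\binom{4m-1}{m}+\binom{4m-1}{m-3}$$
when $m$ is sufficiently large. More generally, we determine $e(n,s)$ and the unique extremal family for every fixed $s\ge4$ and all large $n\equiv-3\pmod s$.
\end{abstract}

\section{Introduction}
Let $[n]=\{1,\ldots,n\}$. For a set $V$, we denote by $2^V$ the family of its subsets and by $\binom{V}{k}$ the family of its $k$-subsets. An \emph{$s$-matching} is a collection of $s$ pairwise disjoint sets, and $e(n,s)$ is the maximum size of a family $\F\subset2^{[n]}$ that contains no $s$-matching. Pairing each set with its complement shows that $e(n,2)=2^{n-1}$. Erd\H{o}s asked what happens for larger $s$, and in 1968 Kleitman gave the answer in two residue classes modulo $s$.

\begin{theorem}[Kleitman~\cite{K68}]\label{kleitman}
For $s\ge2$ and $m\ge1$,
$$e(sm-1,s)=\sum_{j\ge m}\binom{sm-1}{j}\qquad\hbox{and}\qquad e(sm,s)=2e(sm-1,s).$$
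\end{theorem}

The other residue classes have proved much harder. Quinn~\cite{Q86} completed the case $s=3$ in 1986. About thirty years later, Frankl and Kupavskii~\cite{FK17,FK19} solved the class $n\equiv-2\pmod s$ for every $s$, and they studied the following construction.

\begin{definition}
For $1\le\ell\le s$ and $n=s(m+1)-\ell$, let
$$\cP(s,m,\ell)=\{A\subset[n]:|A|+|A\cap[\ell-1]|\ge m+1\}.$$
\end{definition}

This family has no $s$-matching, since the quantities $|A|+|A\cap[\ell-1]|$ add up to at most $n+\ell-1<s(m+1)$ over pairwise disjoint sets. The results above say that it is extremal for $\ell\le2$. Frankl and Kupavskii~\cite{FK17} proved that it is also extremal when $s\ge\ell m+3\ell+3$, and conjectured that this is so whenever $\ell\le\lceil s/2\rceil$. Kupavskii and Sokolov~\cite{KS25} solved the problem for $n\le3s$. Further cases with $s$ large were settled in~\cite{KS26}, and the very recent preprint~\cite{L26} solves the problem for large matchings.

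For small $s$, as far as we know, no residue class beyond $0,-1,-2$ has been settled, even for large $n$. The first open case is therefore $s=4$ and $n\equiv1\pmod4$, which corresponds to $\ell=3$. A new difficulty appears at this point. Averaging over random partitions of $[n]$ gives the right constant in the term of order $\binom nm$ when $\ell\le2$, but not when $\ell=3$. Moreover, the $m$-sets of $\cP(4,m,3)$ form a family with no $3$-matching on about $4m$ points, which is outside the range $n\ge5m-2$ of Frankl's theorem~\cite{F13} on the uniform problem.

In this paper we deal with $\ell=3$. Our starting point is the method of Mubayi and Wang~\cite{MW} for multicolor sunflowers. They attach a bipartite graph to a random partition and control it by K\"onig's theorem. When counting its edges is not enough, they count pairs of edges, using the near independence of two of the sets involved. (Random partitions were already used in~\cite{K68}, and were combined with K\"onig's theorem in~\cite{F13}.) We apply the same three ingredients to a matrix obtained by cutting each part of a random partition in two and recombining the pieces. The main new point is that the place of the cut is a stopping time. Splitting the variables into two groups is a familiar device in work on the Friedgut--Kalai--Naor theorem~\cite{FKN,JOW}, and our passage from an approximate to an exact result follows the usual stability scheme, as in~\cite{EKL}.

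\section{Main Results}
Our theorem determines $e(n,s)$ for fixed $s$ and large $n\equiv-3\pmod s$.

\begin{theorem}\label{main}
For every $s\ge4$ there is an $m_0$ such that if $m\ge m_0$ and $n=s(m+1)-3$, then
$$e(n,s)=\sum_{j>m}\binom nj+\binom nm-\binom{n-2}{m}+\binom{n-2}{m-3}.$$
Up to a permutation of $[n]$, the only extremal family is $\cP(s,m,3)$.
\end{theorem}

For $s\ge5$, this proves the case $\ell=3$ of the Frankl--Kupavskii conjecture for large $m$. For $s=4$ it goes beyond the conjectured range. Together with Theorem~\ref{kleitman} and~\cite{FK19}, it gives $e(n,4)$ for all large $n$.

\begin{corollary}
For all sufficiently large $m$,
$$e(4m+4-\ell,4)=|\cP(4,m,\ell)|\quad(\ell=1,2,3),\qquad e(4m+4,4)=2e(4m+3,4).$$
\end{corollary}

We do not compute $m_0$, so finitely many values of $e(n,4)$ remain open. We expect no exceptions.

\begin{conjecture}\label{conj}
$e(4m+1,4)=|\cP(4,m,3)|$ for every $m\ge1$.
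\end{conjecture}

From now on $s\ge4$ is fixed, implied constants depend only on $s$, and
$$\theta=\frac1{s-1}\le\frac13,\qquad\sigma=1-\theta.$$
All random choices are uniform. An \emph{equipartition} of a set of size $sk$ is an ordered partition into $s$ parts of size $k$. The next three subsections treat matrices, functions on $k$-sets, and finally families. The proofs of three lemmas that rest on standard analytic tools are given in the Appendix.

\subsection{Matrices}
We will describe a family by an integer-valued function that records how far a set is from belonging to it. The values are weighted by
$$\omega(t)=2t\quad(t\le0),\qquad\omega(1)=1,\qquad\omega(2)=1+\theta,\qquad\omega(3)=2.$$
Note that $t-\omega(t)$ equals $0$ for $t\in\{0,1\}$, equals $\sigma$ for $t=2$, and is at least $1$ for every other integer $t\le3$.

A vector in $\mathbb Z^s$ is \emph{tight} if its entries are nonnegative and add up to $2$. Two vectors have the same \emph{type} if their difference is a constant vector. The \emph{constant type} is the type of the zero vector, and a \emph{pair type} is the type of a $0/1$ vector with exactly two ones. A \emph{transversal} of an $s\times s$ matrix $M$ is a set of $s$ entries, one in each row and column. Put
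$$\Delta(M)=2s-\sum_{i,j}\omega(M_{ij}).$$

\begin{lemma}\label{matrix}
Let $M$ be an $s\times s$ integer matrix with entries at most $3$, in which every transversal has sum at most $2$.
\begin{enumerate}[(a)]
\item If at most $r$ columns have any one type, then $\Delta(M)\ge s-r$. In particular, $\Delta(M)\ge0$.
\item $\Delta(M)\ge\sigma$, unless all columns have the constant type or all have the same pair type.
\item If the diagonal is not tight, then $\Delta(M)\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write
\begin{equation}\label{split}
\Delta(M)=\Big(2s-\sum_{i,j}M_{ij}\Big)+\sum_{i,j}\big(M_{ij}-\omega(M_{ij})\big).
\end{equation}
The second term is nonnegative. The first is a nonnegative integer, because the entries can be partitioned into $s$ transversals. One of these can be taken to be the diagonal. So the first term is at least $1$ if the diagonal has sum less than $2$, while the second is at least $1$ if some entry is negative. This proves (c).

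By Egerv\'ary's weighted form of K\"onig's theorem (see~\cite[Chapter 17]{S03}), there are integers $u_i,v_j$ with $M_{ij}\le u_i+v_j$ and $\sum u_i+\sum v_j\le2$. Hence the first term of (\ref{split}) is at least $\sum_{i,j}(u_i+v_j-M_{ij})$. A column that contributes nothing to this sum has the type of $(u_1,\ldots,u_s)$, and (a) follows.

If $\Delta(M)<\sigma$, then (\ref{split}) shows that $M$ is a $0/1$ matrix with $2s$ ones. By K\"onig's theorem the ones are covered by two lines, so they fill two rows or two columns. This proves (b).
\end{proof}

We will apply this to matrices whose columns are indexed by the parts of a random equipartition. The next lemma expresses the near independence of two parts. The \emph{density} of a family in $\binom Va$ is its size divided by $\binom{|V|}a$.

\begin{lemma}\label{pairs}
Let $|V|=N$, and let $(A,B)$ be a random pair of disjoint subsets of $V$ of sizes $a$ and $b$.
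\begin{enumerate}[(a)]
\item If $a=b=N/s$ and $\mathcal A\subset\binom Va$ has density $\gamma$, then
$$\Prob(A\in\mathcal A,\,B\in\mathcal A)\le\gamma^2+\theta^2\gamma(1-\gamma).$$
\item Let $N\to\infty$ and $a,b=(1/s+o(1))N$. If $\mathcal A\subset\binom Va$ and $\mathcal B\subset\binom Vb$ have densities $\alpha,\beta=o(1)$, then
$$\Prob(A\in\mathcal A,\,B\in\mathcal B)\le(\theta^2+o(1))\sqrt{\alpha\beta}.$$
\end{enumerate}
\end{lemma}

\begin{lemma}\label{state}
Let $|V|=sr$, and let $h_1,\ldots,h_s$ be integer-valued functions on $\binom Vr$ with values at most $3$. Suppose that $\sum_ih_i(C_i)\le2$ for every equipartition $(C_1,\ldots,C_s)$. Let $\gamma_\tau$ be the probability that $(h_1(C),\ldots,h_s(C))$ has type $\tau$ for a random $C\in\binom Vr$, and suppose that $\gamma_\tau\le2/3$ for the constant type and for every pair type. Then, for a random equipartition, the matrix $M=(h_i(C_j))$ satisfies
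$$\E\Delta(M)\ge\sigma+\frac1{6s}\,\Prob(\hbox{the diagonal of $M$ is not tight}).$$
\end{lemma}
\begin{proof}
Lemma~\ref{matrix} applies to $M$. We distinguish two cases.

\medskip\noindent{\bf Case 1. $\gamma_\tau\le2/3$ for all $\tau$.} Then $\sum_\tau\gamma_\tau^2\le5/9$. By Lemma~\ref{pairs}(a), two given columns have different types with probability at least
$$(1-\theta^2)\Big(1-\sum_\tau\gamma_\tau^2\Big)\ge\frac49(1-\theta^2).$$
Let $d$ be the number of columns left after deleting those of a most frequent type. At most $2d(s-1)$ ordered pairs of columns have different types. Hence, by Lemma~\ref{matrix}(a),
$$\E\Delta(M)\ge\E d\ge\frac{2s}9(1-\theta^2)=\frac{2s^2}{9(s-1)}\,\sigma\ge\frac{32}{27}\,\sigma\ge\sigma+\frac1{6s}.$$

\noindent{\bf Case 2. $\gamma_\tau=1-\epsilon$ with $\epsilon<1/3$ for some $\tau$.} By assumption, $\tau$ is neither the constant type nor a pair type. Let $v$ be the number of columns whose type is not $\tau$. Let $Y$ be the indicator of the event that $v=0$ and the diagonal is not tight. We claim that
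\begin{equation}\label{local}
\Delta(M)-\sigma\ge\frac{v(s+2-2v)}{s(s-1)}+\theta Y.
\end{equation}
For $v=0$ this is Lemma~\ref{matrix}(b) and (c). For $v=s$ the right side is $-\sigma$. For $0<v<s$, Lemma~\ref{matrix}(a) gives $\Delta(M)\ge\min\{v,s-v\}$. This suffices, because the right side of (\ref{local}) equals $1-\sigma$ for $v=1$, is at most $0$ for $v=s-1$, and is less than $1$ for $2\le v\le s-2$.

We have $\E v=s\epsilon$, and Lemma~\ref{pairs}(a) gives
$$\E\,v(v-1)\le s(s-1)\epsilon\big(\epsilon+\theta^2(1-\epsilon)\big)\le\frac{11}{27}s(s-1)\epsilon.$$
Since $v(s+2-2v)=sv-2v(v-1)$, taking expectations in (\ref{local}) yields
$$\E\Delta(M)-\sigma\ge\frac5{27}\epsilon+\theta\,\E Y\ge\frac1{6s}\big(\Prob(v\ge1)+\E Y\big).$$
This implies the required bound.
\end{proof}

\subsection{Functions}
Let $V$ be a set of integers. For $C\subset V$, let $\chi_x(C)$ be the indicator of $x\in C$, and let $C^{xy}$ be the image of $C$ under the transposition of $x$ and $y$. A function $f$ on $\binom Va$ is \emph{shifted} if $f(C^{xy})\ge f(C)$ whenever $x<y$, $x\notin C$ and $y\in C$. Few elements can have a large effect on such a function.

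\begin{lemma}\label{swap}
Let $|V|=N$ and $a=(1/s+o(1))N$. Let $f:\binom Va\to\mathbb Z$ be shifted with $|f|\le3s$. For a random $C\in\binom Va$, put $c_x=\Cov(f(C),\chi_x(C))$.
\begin{enumerate}[(a)]
\item The sequence $c_x$ is nonincreasing, $\sum_xc_x^2\le9s^2$, and $\Prob(f(C)\ne f(C^{xy}))\le2|c_x-c_y|$ for all $x,y\in V$.
\item Exchanging a random element of $C$ for a random element of $V\setminus C$ changes the value of $f$ with probability $O(N^{-1/2})$.
\end{enumerate}
\end{lemma}

Let $|W|=sk$. Call $h:\binom Wk\to\mathbb Z$ \emph{admissible} if it is shifted, $-3s\le h\le3$, and $\sum_ih(B_i)\le2$ for every equipartition $(B_1,\ldots,B_s)$ of $W$. Let $\rho(h)$ be the probability that $(h(B_1),\ldots,h(B_s))$ is not tight for a random equipartition.

Plain averaging gives $\E\omega(h)\le\E h\le2/s$. The following improvement is the heart of the paper. It is asymptotically sharp when $h$ counts how many of the two smallest elements of $W$ a set contains.

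\begin{lemma}\label{key}
Uniformly over admissible $h$, as $k\to\infty$,
$$s^2\,\E\omega(h)\le2s-\sigma-\frac{\rho(h)}{6s}+o(1).$$
\end{lemma}
\begin{proof}
Generate a random equipartition $(B_1,\ldots,B_s)$ in $k$ rounds. In each round, draw $s$ unused elements $x_1,\ldots,x_s$ at random and put $x_i$ into $B_i$. \emph{Stage $r$} is the moment when $r$ rounds remain. At this stage, let $A_i$ be the part of $B_i$ already drawn, let $V$ be the set of the $sr$ unused elements, and put
$$C_i=B_i\setminus A_i,\qquad h_i(C)=h(A_i\cup C)\quad\hbox{for }C\in\tbinom Vr,\qquad M_r=(h_i(C_j))_{i,j}.$$
The functions $h_i$ are shifted, and $\sum_ih_i\le2$ on every equipartition of $V$. Define $\gamma_\tau$ at each stage as in Lemma~\ref{state}. These numbers depend only on the rounds already played. The diagonal of $M_r$ is $(h(B_1),\ldots,h(B_s))$ for every $r$.

At stage $k$ the constant type has probability $1$. Put $K=\lceil k^{1/4}\rceil$. Stop at the first stage at which the constant type has probability at most $2/3$, or at stage $K$ if this has not happened earlier. Let $T$ be the stage at which we stop. Given the rounds played before stopping, $(C_1,\ldots,C_s)$ is a random equipartition of $V$, so $h_i(C_j)$ has the same conditional distribution as $h(B_i)$. Therefore
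\begin{equation}\label{stop}
\E\Delta(M_T)=2s-s^2\,\E\omega(h).
\end{equation}
Exactly one of the following holds at stage $T$.
\begin{itemize}
\item[$E_1$:] The constant type and all pair types have probability at most $2/3$.
\item[$E_2$:] Some pair type has probability more than $2/3$.
\item[$E_3$:] $T=K$ and the constant type has probability more than $2/3$.
\end{itemize}
On $E_1$ we can apply Lemma~\ref{state}.

Next we show that $\Prob(E_2)=o(1)$. Condition on the rounds before a stage $r>K$ at which the constant type has probability more than $2/3$. Fix a small constant $\eta=\eta(s)>0$, and call $x\in V$ \emph{heavy} if $|\Cov(h_i,\chi_x)|>\eta$ for some $i$. By Lemma~\ref{swap}(a) there are $O(1)$ heavy elements. So the set $X=\{x_1,\ldots,x_s\}$ drawn in the next round contains two of them with probability $O(r^{-2})$. We claim that otherwise no pair type has probability more than $2/3$ at stage $r-1$. This will give $\Prob(E_2)=O(\sum_{r>K}r^{-2})=o(1)$.

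To prove the claim, fix $x_1,\ldots,x_s$. By symmetry we may assume that none of $x_2,\ldots,x_s$ is heavy. Let $C$ be a random $r$-subset of $V$ subject to $C\cap X=\{x_2\}$. The vector that defines the type probabilities at stage $r-1$ is distributed as $(h_i(C^{x_2x_i}))_{i\in[s]}$. Independently of $C$, choose distinct random elements $y_2,\ldots,y_s$ of $V\setminus X$. Let $D$ be the image of $C$ under the transpositions $(x_2y_2),\ldots,(x_sy_s)$.

Each transposition preserves the uniform distribution on $\binom Vr$, and the condition $C\cap X=\{x_2\}$ has probability $\Omega(1)$. Also, the average of $|\Cov(h_i,\chi_y)|$ over $y\in V\setminus X$ is $O(r^{-1/2})$. Applying Lemma~\ref{swap}(a) to one transposition at a time, we find that with probability $1-O(\eta+r^{-1/2})$,
$$h_i(C^{x_2x_i})=h_i(C)=h_i(D)\qquad\hbox{for all }i\ge2.$$

The set $D$ avoids $x_1$, and its distribution is invariant under permutations of $V\setminus X$. Its trace on $X\setminus\{x_1\}$ is within total variation distance $O(1/r)$ of a set that contains each element independently with probability $1/s$. A random $r$-set avoiding $x_1$ has the same three properties, so the two distributions are within distance $O(1/r)$. Hence $h_1(D)=\cdots=h_s(D)$ with probability at least
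$$1-\frac{1/3}{1-1/s}-O(1/r)\ge\frac59-O(1/r).$$
Thus, for small $\eta$ and large $k$, the last $s-1$ coordinates of the vector at stage $r-1$ are equal with probability more than $1/2$. Since $s\ge4$, a vector of pair type does not have $s-1$ equal coordinates. This proves the claim.

Finally we consider $E_3$. At the fixed stage $K$, the set $A_i\cup C_j$ with $j\ne i$ is obtained from $B_i$ by $K$ exchanges, one for each remaining round. Each exchange has the distribution in Lemma~\ref{swap}(b). So all columns of $M_K$ are equal with probability $1-O(Kk^{-1/2})=1-o(1)$. Given $E_3$, the first column is constant with probability more than $2/3$. If both things happen, then all entries of $M_K$ equal a single integer $t$ with $st\le2$. Then $t\le0$ and $\Delta(M_K)\ge2s$. Consequently,
$$\E\big(\Delta(M_T)\mathbf 1_{E_3}\big)\ge\frac{4s}3\,\Prob(E_3)-o(1)\ge\Big(\sigma+\frac1{6s}\Big)\Prob(E_3)-o(1).$$
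Since $\Delta(M_T)\ge0$ on $E_2$, the three events together give $\E\Delta(M_T)\ge\sigma+\rho(h)/(6s)-o(1)$. Now apply (\ref{stop}).
\end{proof}

The functions with $\rho(h)=o(1)$ are described by an integer-valued variant of the Friedgut--Kalai--Naor theorem for $k$-sets~\cite{Fi2}.

\begin{lemma}\label{linear}
Let $k\to\infty$, let $h$ be admissible with $\rho(h)=o(1)$, and let $w<w'$ be the two smallest elements of $W$. Then $h$ agrees with one of the functions $\chi_w+\chi_{w'}$ and $2\chi_w$ on all but an $o(1)$ proportion of $\binom Wk$.
\end{lemma}

\subsection{Families}
In this subsection $n=s(m+1)-3$, $m\to\infty$, and $\cP=\cP(s,m,3)$. A family is \emph{shifted} if its indicator function on each level $\binom{[n]}j$ is shifted. It is an \emph{upset} if it is closed under taking supersets. The density of an upset in level $j$ is nondecreasing in $j$, by double counting.

\begin{lemma}\label{approx}
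Let $\F\subset2^{[n]}$ be a shifted upset with no $s$-matching and $|\F|\ge|\cP|$. Then $\F$ and $\cP$ differ on an $o(1)$ proportion of each of the levels $m-2$, $m-1$, $m$ and $m+1$.
\end{lemma}
\begin{proof}
Let $Z$ be a random subset of $[n]$ of size $3s-3$, and let $W=[n]\setminus Z$. Then $|W|=sk$ with $k=m-2$. For $B\in\binom Wk$, let $j(B)$ be the least $j\in\{0,\ldots,3s-3\}$ such that $B\cup Z'\in\F$ for all $Z'\in\binom Zj$. Put $j(B)=3s-2$ if there is no such $j$, and define
$$h_Z(B)=3-j(B).$$
If an equipartition of $W$ had $\sum_ij(B_i)\le3s-3$, then we could hand out disjoint subsets of $Z$ to its parts and obtain an $s$-matching in $\F$. Hence $\sum_ih_Z(B_i)\le2$. Also, $h_Z$ is shifted because $\F$ is. So $h_Z$ is admissible for every $Z$.

Fix $0\le j\le3s-3$, and choose $B\in\binom Wk$ and $Z'\in\binom Zj$ at random. Then $D=B\cup Z'$ is a random $(m-2+j)$-subset of $[n]$. List $Z$ in random order, and apply Lemma~\ref{swap}(b) to each of the $O(1)$ exchanges between $j$-subsets of this list. With probability $1-o(1)$, either all or none of the sets $B\cup Z''$ with $Z''\in\binom Zj$ lie in $\F$. Therefore
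\begin{equation}\label{transfer}
\Prob\big(D\in\F\iff h_Z(B)\ge3-j\big)=1-o(1).
\end{equation}

Let $\phi_j$ be the density of $\F$ in level $j$. We have $\binom n{j-1}\le\theta\binom nj$ for $j\le m$, and $\theta^2/(1-\theta)\le1-\theta$. Also, $\binom n{m+t}\ge2\binom nm$ for $1\le t\le3s-5$ when $m$ is large. Hence
\begin{align*}
\frac{|\F|-\sum_{j>m}\binom nj}{\binom nm}
&\le\phi_m+\theta\phi_{m-1}+(1-\theta)\phi_{m-2}-2\sum_{t=1}^{3s-5}(1-\phi_{m+t})\\
&=\E\,\omega(h_Z(B))+o(1),
\end{align*}
where the equality follows from (\ref{transfer}) and the definition of $\omega$. With $\cP$ in place of $\F$, the left side tends to
$$1-\Big(1-\frac1s\Big)^2+\frac\theta{s^2}=\frac{2s-\sigma}{s^2}.$$
So the average over $Z$ of $\xi(Z)=2s-\sigma-s^2\,\E(\omega(h_Z(B))\mid Z)$ is at most $o(1)$.

On the other hand, Lemma~\ref{key} gives $\xi(Z)\ge\rho(h_Z)/(6s)-o(1)$ for every $Z$. By Markov's inequality, all but an $o(1)$ proportion of the sets $Z$ satisfy
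$$\xi(Z)=o(1),\qquad\rho(h_Z)=o(1),\qquad Z\cap\{1,2\}=\emptyset.$$
Apply Lemma~\ref{linear} to these sets. If $h_Z$ were close to $2\chi_1$, we would have $\xi(Z)=(s-1)\sigma+o(1)$. So $h_Z$ is close to $\chi_1+\chi_2$. Thus $h_Z(B)=|D\cap[2]|$ with probability $1-o(1)$, and (\ref{transfer}) with $j=0,1,2,3$ completes the proof.
\end{proof}

\begin{lemma}\label{exact}
Under the assumptions of Lemma~\ref{approx}, $\F=\cP$ for all large $m$.
\end{lemma}
\begin{proof}
Let $V=[n]\setminus[2]$ and $N=n-2$. For $S\subset[2]$ and $A\subset V$, the set $S\cup A$ lies in $\cP$ exactly when $|A|\ge m+1-2|S|$. Define
\begin{align*}
\mathcal E_S&=\Big\{A\in\tbinom V{m-2|S|}:S\cup A\in\F\Big\}&&\hbox{for }S\subset[2],\\
\mathcal M_0&=\Big\{A\in\tbinom V{m+1}:A\notin\F\Big\},\\
\mathcal M_i&=\Big\{A\in\tbinom V{m-1}:\{i\}\cup A\notin\F\Big\}&&\hbox{for }i=1,2.
\end{align*}
Let $\epsilon_S$ and $\mu_i$ be their densities. All of these are $o(1)$ by Lemma~\ref{approx}. Put $\Lambda=\mu_0/\theta+\theta\mu_1+\theta\mu_2$. Since $\binom N{m-j}=(\theta^j+o(1))\binom Nm$ for fixed $j$,
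\begin{equation}\label{loss}
|\cP\setminus\F|\ge(1-o(1))\,\Lambda\binom Nm.
\end{equation}
Since $\F$ is an upset, summing over the lower levels gives
\begin{equation}\label{gain}
|\F\setminus\cP|\le\frac{1+o(1)}{1-\theta}\sum_{S\subset[2]}\theta^{2|S|}\epsilon_S\binom Nm.
\end{equation}

Fix $S$. Take a random partition of $V$ into a first part of size $m-2|S|$, a part of size $m-1$ for each $i\in[2]\setminus S$, and $s-3+|S|$ parts of size $m+1$. There are $s$ parts, and their sizes add up to $N$. Suppose that the first part lies in $\mathcal E_S$. As $\F$ has no $s$-matching, either the part assigned to some $i$ lies in $\mathcal M_i$, or some part of size $m+1$ lies in $\mathcal M_0$. By Lemma~\ref{pairs}(b) and the Cauchy--Schwarz inequality,
$$\epsilon_S\le(\theta^2+o(1))\sqrt{\epsilon_S}\,\big(\sqrt{\mu_1}+\sqrt{\mu_2}+(s-1)\sqrt{\mu_0}\big)\le(\theta^2+o(1))\sqrt{3\epsilon_S\Lambda/\theta}.$$
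Hence $\epsilon_S\le(3\theta^3+o(1))\Lambda$. For $\theta\le1/3$ we have
$$\frac{3\theta^3(1+\theta^2)^2}{1-\theta}\le\frac{50}{243}<\frac14.$$
So (\ref{loss}) and (\ref{gain}) give $|\F\setminus\cP|\le\frac14|\cP\setminus\F|$ for large $m$. Since $|\F|\ge|\cP|$, both sides are zero.
\end{proof}

It remains to remove the assumption that the family is shifted.

\bigskip
{\bf Proof of Theorem~\ref{main}.} The displayed formula is the size of $\cP$, so we must show that every largest family $\F$ with no $s$-matching is a copy of $\cP$.

First, $\emptyset\notin\F$. Otherwise the nonempty members contain no $(s-1)$-matching, and we could trade $\emptyset$ for two intersecting sets outside $\F$. (Two such sets exist, since by averaging at least $\binom nm/s>n$ of the $m$-sets lie outside $\F$.) It follows by maximality that every largest family is an upset.

For $i<j$, the \emph{$(i,j)$-shift} replaces each member $A$ with $j\in A$ and $i\notin A$ by $A^{ij}$, unless $A^{ij}$ is already a member. It preserves the size and creates no $s$-matching, and finitely many shifts lead to a shifted family~\cite{F87}. By Lemma~\ref{exact}, this shifted family is $\cP$.

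For a pair $Q\subset[n]$, let $\cP_Q$ be the copy of $\cP$ in which $Q$ plays the role of $[2]$. It is enough to show that if $\G$ has no $s$-matching and its $(i,j)$-shift is $\cP_Q$, then $\G$ is a copy of $\cP$. For each $A\subset[n]\setminus\{i,j\}$, the families $\G$ and $\cP_Q$ agree on $A$ and on $A\cup\{i,j\}$. They also contain equally many of the two sets $A\cup\{i\}$ and $A\cup\{j\}$. If $|Q\cap\{i,j\}|\ne1$, then this number is always $0$ or $2$, so $\G=\cP_Q$.

Otherwise, let $Q\setminus\{i,j\}=\{v\}$. The number is $1$ exactly when $|A|+\chi_v(A)=m-1$, and we call such a set $A$ \emph{critical}. Suppose that $A$ and $A'$ are disjoint critical sets with $A\cup\{i\}\in\G$ and $A'\cup\{j\}\in\G$. If $v\in A\cup A'$, then the rest of $[n]$ splits into $s-2$ sets of size $m+1$. If not, it splits into an $m$-set containing $v$ and $s-3$ sets of size $m+1$. In both cases we obtain an $s$-matching in $\G$, a contradiction.

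So disjoint critical sets make the same choice between $i$ and $j$. The disjointness graph on critical sets is connected: those avoiding $v$ induce a connected Kneser graph, and each of the others has a neighbor among them. Therefore $\G$ is $\cP_{\{i,v\}}$ or $\cP_{\{j,v\}}$.
\qed

\section{Concluding remarks}

$\bullet$ Our proof does not reach small $m$, where the competing constructions are close in size. For example, when $n=13$ the family $\cP(4,3,3)$ omits $256$ sets, while $\{A:|A\cap[11]|\ge3\}$ omits $268$. A proof of Conjecture~\ref{conj} along our lines would need an exact version of Lemma~\ref{key}.

$\bullet$ The assumption $s\ge4$ is necessary. In the proof of Lemma~\ref{key} we used that a pair type has no $s-1$ equal coordinates. When $s=3$, one element can turn the constant type into a pair type. This is what happens in Kleitman's extremal family for $n=3m$, which is larger than $\cP(3,m,3)$ for large $m$.

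$\bullet$ For $s=5$ and large $n$, the only class now left open is $n\equiv1\pmod5$, where $\ell=4$. Here the gap between plain averaging and $\cP(5,m,4)$ is too large for the estimates of Lemma~\ref{state}. It seems that one would have to cut the partition more than once.

\appendix
\section{Proofs of Lemmas~\ref{pairs}, \ref{swap} and \ref{linear}}
Let $|V|=N$ and $a\le N/2$. Norms are taken with respect to the uniform probability measure. The real functions on $\binom Va$ form an orthogonal direct sum $U_0\oplus\cdots\oplus U_a$, where $U_j$ is spanned by the products
$$\psi=\prod_{i=1}^j(\chi_{x_i}-\chi_{y_i})$$
with $x_1,y_1,\ldots,x_j,y_j$ distinct (see~\cite{Fi1}). We write $f^{(j)}$ for the component of $f$ in $U_j$. The members of $U_1$ are the functions $L=\sum_xt_x\chi_x$ with $\sum_xt_x=0$, and they satisfy
\begin{equation}\label{var}
\Cov(L,\chi_x)=\kappa t_x,\qquad\|L\|_2^2=\kappa\sum_xt_x^2,\qquad\hbox{where }\kappa=\frac{a(N-a)}{N(N-1)}.
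\end{equation}

\bigskip
{\bf Proof of Lemma~\ref{pairs}.} Write $(x)_j=x(x-1)\cdots(x-j+1)$. For a product $\psi$ as above,
\begin{equation}\label{eigen}
\E(\psi(B)\mid A)=(-1)^j\frac{(b)_j}{(N-a)_j}\,\psi(A).
\end{equation}
Indeed, both sides vanish unless $A$ contains exactly one element of each pair $\{x_i,y_i\}$. In that case $\psi(B)$ is nonzero precisely when $B$ contains the other $j$ elements.

If $a=b=N/s$, then the eigenvalues $\lambda_j$ in (\ref{eigen}) satisfy $\lambda_1=-\theta$ and $|\lambda_j|\le\theta^j$. So $\lambda_j\le\theta^2$ for all $j\ge1$, and (a) follows.

In general, the operator $g\mapsto\E(g(B)\mid A)$ respects the decomposition, and its adjoint is obtained by interchanging $A$ and $B$. Its norm on $U_j$ is therefore
$$\left(\frac{(a)_j(b)_j}{(N-a)_j(N-b)_j}\right)^{1/2}\le\left(\frac{ab}{(N-a)(N-b)}\right)^{j/2}.$$
In (b), the right side is $(\theta+o(1))^j$. Let $f$ and $g$ be the indicators of $\mathcal A$ and $\mathcal B$. Then
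$$\Prob(A\in\mathcal A,\,B\in\mathcal B)\le\alpha\beta+\|f^{(1)}\|_2\|g^{(1)}\|_2+(\theta^2+o(1))\sqrt{\alpha\beta}.$$
By Hoeffding~\cite[Theorem 4]{Ho}, the expectation of a convex function of a sample sum is no larger without replacement than with replacement. So every $L\in U_1$ satisfies $\E L^4\le4(\sum t_x^2)^2$, and (\ref{var}) gives $\|L\|_4=O(\|L\|_2)$. By H\"older's inequality,
$$\|f^{(1)}\|_2^2=\E\big(ff^{(1)}\big)\le\alpha^{3/4}\|f^{(1)}\|_4=O\big(\alpha^{3/4}\|f^{(1)}\|_2\big).$$
Thus $\|f^{(1)}\|_2=o(\sqrt\alpha)$ if $\alpha>0$, and similarly for $g$. This proves (b), which is trivial if $\alpha\beta=0$.
\qed

\bigskip
{\bf Proof of Lemma~\ref{swap}.} For $x<y$, shiftedness gives
$$\E|f(C)-f(C^{xy})|=\E\big((f(C)-f(C^{xy}))(\chi_x(C)-\chi_y(C))\big)=2(c_x-c_y).$$
Since $f$ is integer-valued, this proves the first and last assertions of (a). By (\ref{var}), $f^{(1)}=\kappa^{-1}\sum_xc_x\chi_x$. Hence $\sum_xc_x^2=\kappa\|f^{(1)}\|_2^2\le9s^2$.

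For (b), choose $x,y\in V$ independently at random. By (a), $f(C)\ne f(C^{xy})$ with probability at most $4\,\E|c_x|\le12sN^{-1/2}$. Now condition on the event that $y\in C$ and $x\notin C$, which has probability $\Omega(1)$.
\qed

\bigskip
{\bf Proof of Lemma~\ref{linear}.} The bounded random variable $H=\sum_ih(B_i)$ equals $2$ with probability $1-o(1)$, so $\Var H=o(1)$. By (\ref{eigen}),
$$\Var H=s\sum_{j\ge1}\big(1+(s-1)\lambda_j\big)\|h^{(j)}\|_2^2\ge\frac s2\sum_{j\ge2}\|h^{(j)}\|_2^2.$$
Hence $\|h-L\|_2=o(1)$, where $L=h^{(0)}+h^{(1)}=\E h+\sum_xt_x\chi_x$. By (\ref{var}) and Lemma~\ref{swap}(a), the sequence $t_x$ is nonincreasing and $\sum_xt_x^2=O(1)$.

For $x\ne y$, the event that $x\in B$ and $y\notin B$ has probability $\Omega(1)$. On this event $L(B)-L(B^{xy})=t_x-t_y$, while $h(B)-h(B^{xy})$ is an integer. So $t_x-t_y$ is within $o(1)$ of an integer, uniformly in $x$ and $y$. Choosing $y$ with $t_y=o(1)$, we can write $t_x=b_x+\delta_x$, where $b_x$ is the nearest integer and $\max_x|\delta_x|=o(1)$. The sequence $b_x$ is nonincreasing and has $O(1)$ nonzero terms, and $\sum_x\delta_x^2=O(1)$.

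The function $L'=\E h+\sum_x\delta_x\chi_x$ is within $o(1)$ in norm of the integer-valued function $h-\sum_xb_x\chi_x$. Thus $\E e^{2\pi iL'}\to1$. We claim that $\Var L'\to0$. If not, pass to a subsequence on which $\Var L'\to v>0$. We use the central limit theorem for sampling without replacement~\cite{Ha}. It says that when a fixed proportion of the numbers $\delta_x$ is sampled, the standardized sample sum is asymptotically normal provided that $\max_x(\delta_x-\bar\delta)^2=o(\sum_x(\delta_x-\bar\delta)^2)$, where $\bar\delta$ is their mean. This condition holds here. So $|\E e^{2\pi iL'}|\to e^{-2\pi^2v}<1$, a contradiction.

It follows that $h=b+\sum_xb_x\chi_x$ with probability $1-o(1)$, for some integer $b$. Every possible trace of $B$ on $\{x:b_x\ne0\}$ has probability $\Omega(1)$. Since $\rho(h)=o(1)$, we conclude that
$$b+\sum_{b_x<0}b_x\ge0\qquad\hbox{and}\qquad sb+\sum_xb_x=2.$$
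These imply $0\le(s-1)b\le2$, so $b=0$. The $b_x$ are then nonnegative and nonincreasing, with sum $2$, which leaves only the two functions in the statement.
\qed

\end{document}
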